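# The Cahn–Hilliard tumour model with Dirichlet data: singular boundary values, uniqueness for variable diffusivity, and the optimal quasi-static rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the well-posedness theory of Garcke and Lam for a three-dimensional Cahn–Hilliard–nutrient system with chemotaxis and Dirichlet conditions. We prove existence for every lower semicontinuous semiconvex potential that is finite at the boundary value. This includes the logarithmic potential, and the condition is necessary for the derivative of the potential to be integrable. We prove that weak solutions are unique and depend Lipschitz continuously on the data when the nutrient diffusivity depends on the phase field. Finally, we prove the quasi-static limit with optimal rates, for finite-energy, ill-prepared initial data.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^2$ boundary $\Gamma$, and let $Q=\Omega\times(0,T)$. Garcke and Lam [7] studied the system

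$$
\begin{aligned}
\partial_t\varphi&=\Delta\mu+(\lambda_p\sigma-\lambda_a)h(\varphi),\\
\mu&=-\Delta\varphi+\Psi'(\varphi)-\chi\sigma,\\
\kappa\partial_t\sigma&=\operatorname{div}\big(D(\varphi)\nabla(\sigma-\eta\varphi)\big)-\lambda_ch(\varphi)\sigma,
\end{aligned}
$$

with $\varphi=-1$, $\mu=\mu_\infty$ and $\sigma=\sigma_\infty$ on $\Gamma$. We have set the surface tension and the interface width equal to $1$, by rescaling $t$, $\mu$, $\Psi$ and the constants.

### Previous results

The best results I know for this problem are those of [7].

1. **Existence** holds for regular potentials of polynomial growth (Theorem 2.2 there). It also holds for quadratic perturbations of a convex function $\hat\beta$, provided $\partial\hat\beta(-1)\neq\emptyset$ (Theorem 2.9). As the authors point out, this excludes the logarithmic potential
$$\Psi_{\log}(s)=(1+s)\log(1+s)+(1-s)\log(1-s)+\theta_0(1-s^2).$$
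2. **Uniqueness and continuous dependence** hold for *constant* $D$ (Theorems 2.4, 2.7, 2.10). For singular potentials, the two solutions must have the same $\mu_\infty$.
3. **The quasi-static limit** $\kappa\to0$ is obtained by compactness, without a rate (Theorems 2.6, 2.11).

Work on related models has similar restrictions. Colli, Gilardi, Signori and Sprekels [5] treat $\Psi_{\log}$ with a Dirichlet condition for $\mu$, but with a Neumann condition for $\varphi$. Garcke and Yayla [9] obtain existence for variable mobilities and uniqueness for constant ones. Garcke, Lam and Signori [8] prove strong convergence in a quasi-static limit with constant diffusivity, without a rate. The error estimates in [4] concern a different limit, that of vanishing viscosity.

### What is new

Theorems 1–3 below remove these three restrictions. To my knowledge, each is new.

- **Theorem 1** replaces $\partial\hat\beta(-1)\ne\emptyset$ by $\Psi(-1)<\infty$. This condition is necessary and sufficient for solutions with integrable $\Psi'(\varphi)$. For $\Psi_{\log}$ we obtain $\varphi\in L^2(0,T;W^{2,6})$, which settles the case left open in [7].
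- **Theorem 2** gives uniqueness of weak solutions for all these potentials and every Lipschitz $D$ with positive upper and lower bounds. It also gives Lipschitz dependence on all data, including $\mu_\infty$.
- **Theorem 3** gives the optimal rate $O(\kappa)$ for the same potentials and diffusivities, when the boundary data are somewhat more regular.

For constant $D$, the stability estimates in [7] use a stronger norm for $\sigma$ and have no explicit dependence on $\kappa$ in their constants. I do not claim these two features for variable $D$.

## 2. Results

### Notation

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the $L^2$ norm and product. Let $V=H^1_0(\Omega)$, let $N=(-\Delta)^{-1}:V^*\to V$, and put $\|f\|_*=\|\nabla Nf\|$. Then

$$\|v\|^2\le\|v\|_*\|\nabla v\|\quad(v\in V),\qquad \|Nf\|_\infty\le C\|f\|,\qquad \|Nf\|_{C^1(\overline\Omega)}\le C\|f\|_6 .$$

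We abbreviate $L^p(0,T;X)$ to $L^pX$ and $L^p(0,t;X)$ to $L^p_tX$. We set $d(x)=\operatorname{dist}(x,\Gamma)$ and $\mathcal W=L^2H^1\cap H^1(0,T;L^2)$.

Put $u=\varphi+1$, regard $D$ and $h$ as functions of $u$, and write
$$\Psi(r-1)=B(r)-\tfrac\theta2r^2,\qquad \beta=\partial B,$$
with $B$ convex. The system becomes

$$
\begin{aligned}
\partial_tu&=\Delta\mu+S, & S&=(\lambda_p\sigma-\lambda_a)h(u),\\
\mu&=-\Delta u+\psi-\theta u-\chi\sigma, & \psi&\in\beta(u),\\
\kappa\partial_t\sigma&=\operatorname{div}\big(D(u)\nabla(\sigma-\eta u)\big)-\lambda_ch(u)\sigma .
\end{aligned}\tag{1}
$$

We assume the following.

- **(H1)** The constants $\kappa,\theta,\chi,\eta,\lambda_p,\lambda_a,\lambda_c$ are nonnegative. The functions $D,h$ are continuous, with $0<D_0\le D\le D_1$ and $0\le h\le h_\infty$.
- **(H2)** $B:\mathbb R\to(-\infty,\infty]$ is convex and lower semicontinuous, and $B(0)<\infty$.
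- **(H3)** $u_0\in V$, $B(u_0)\in L^1$, $\sigma_0\in L^2$, and $\mu_\infty,\sigma_\infty\in\mathcal W$.

A **solution** is a quadruple $(u,\mu,\sigma,\psi)$ with the following properties:

- $u\in L^\infty V\cap H^1(0,T;V^*)$ and $u(0)=u_0$.
- $\mu-\mu_\infty$ and $\sigma-\sigma_\infty$ belong to $L^2V$.
- If $\kappa>0$, then $\sigma\in H^1(0,T;V^*)$ and $\sigma(0)=\sigma_0$.
- For a.e. $t$, we have $\psi(t)\in L^1_{\rm loc}(\Omega)$ and $\psi(t)\in\beta(u(t))$ a.e., and the equations in (1) hold in $\mathcal D'(\Omega)$.

This class contains the weak solutions of [7].

For $2\le p\le6$ we also consider the condition

- **(P$_p$)** Either $\beta(0)\ne\emptyset$, or there is $0<\alpha<\frac1{2p-1}$ such that $|\xi|\le C|r|^{-\alpha}$ for all small $r\neq0$ and all $\xi\in\beta(r)$.

The logarithmic potential satisfies (P$_6$), as does every potential for which [7] proves existence.

**Theorem 1 (existence).**

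(a) Under (H1)–(H3) there is a solution with
$$
\begin{aligned}
&\sup_t\big(\|\nabla u\|^2+\|B(u)\|_1+\kappa\|\sigma\|^2\big)\\
&\quad+\int_0^T\big(\|\partial_tu\|_*^2+\|\mu\|_{H^1}^2+\|\sigma\|_{H^1}^2+\|\nabla u\|_\infty^2+\|\psi\|_1^2\big)\,dt\le C,
\end{aligned}\tag{2}
$$
where $C$ is independent of $\kappa\in[0,1]$.

(b) If (P$_p$) also holds, every solution has $u\in L^2W^{2,p}$ and $\psi\in L^2L^p$.

(c) If $B$ is proper, convex and lower semicontinuous with $B(0)=\infty$, then no solution has $\psi\in L^1(Q)$. If $B(r)=-\sqrt r$ for $r\ge0$ and $B(r)=\infty$ for $r<0$, then (H2) holds, but no solution has $\psi\in L^2(Q)$.

**Theorem 2 (uniqueness and stability).** Assume (H1)–(H3), and let $D,h$ be Lipschitz. If $\kappa=0$, assume also $\sigma_\infty\in L^\infty H^1$. Then the solution is unique.

For two such sets of data, let symbols without an index denote differences, and put
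$$\mathfrak d=\|\sigma_0\|+\|\mu_\infty\|_{L^2H^1}+\|\sigma_\infty\|_{\mathcal W},$$
omitting the first term if $\kappa=0$. Then
$$\|u\|_{L^\infty V^*}+\|u\|_{L^2V}+\|\sigma\|_{L^2L^{3/2}}\le C(\|u_0\|_*+\mathfrak d).\tag{3}$$
If moreover $B\in C^1(\mathbb R)$ and $|B'(r)-B'(s)|\le C(1+r^4+s^4)|r-s|$, then
$$\|u\|_{L^\infty L^2}+\|u\|_{L^2H^2}+\|\mu\|_{L^2(Q)}+\|\sigma\|_{L^2(Q)}\le C(\|u_0\|+\mathfrak d).\tag{4}$$
The constants depend on $\Omega$, $T$, the coefficients (including $\kappa$), and bounds for the two sets of data.

**Theorem 3 (optimal quasi-static rate).** Assume (H1)–(H3), let $D,h$ be Lipschitz, and suppose
$$\mu_\infty,\sigma_\infty\in H^1(0,T;H^1),\qquad \sigma_\infty\in L^\infty(Q).$$
Let $(u^\kappa,\mu^\kappa,\sigma^\kappa)$ be the solution for $\kappa\in(0,1]$, and let $(\bar u,\bar\mu,\bar\sigma)$ be the solution for $\kappa=0$. Then $\bar\sigma\in C([0,T];L^2)$ and, with $C$ independent of $\kappa$,
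$$\|u^\kappa-\bar u\|_{L^\infty V^*\cap L^2V}+\|\sigma^\kappa-\bar\sigma\|_{L^1V}\le C\kappa,\qquad \|\sigma^\kappa-\bar\sigma\|_{L^2V}\le C\sqrt\kappa .\tag{5}$$
Whenever $\sigma_0\ne\bar\sigma(0)$, both nutrient errors have matching lower bounds for small $\kappa$. The rate for $u$ cannot be improved in general.

## 3. The elliptic problem with a singular boundary value

We use the following theorem of Brezis and Browder [1].

> **(BB)** If $\psi\in L^1_{\rm loc}\cap V^*$, $v\in V$, and $\psi v$ is bounded below by an integrable function, then $\psi v\in L^1$ and $\langle\psi,v\rangle=\int\psi v$.

Let $E(v)=\frac12\|\nabla v\|^2+\int B(v)$. For $f\in L^2$, let $\mathcal Tf$ be the unique minimiser of $E-(f,\cdot)$ on $V$. By strong convexity, $\mathcal T:L^2\to V$ is Lipschitz.

Suppose $u\in V$ solves $-\Delta u+\psi=f$ with $\psi\in L^1_{\rm loc}$ and $\psi\in\beta(u)$ a.e. For $v\in V$ with $B(v)\in L^1$, we have $\psi(u-v)\ge B(u)-B(v)$, and $B$ has an affine minorant. So (BB) gives $\langle\psi,u-v\rangle\ge\int B(u)-\int B(v)$, and hence $u=\mathcal Tf$. In particular, **every** solution of (1) satisfies
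$$u(t)=\mathcal Tf(t)\ \text{ for a.e. }t,\qquad f=\mu+\chi\sigma+\theta u\in L^2H^1.\tag{6}$$

**Proposition 4.** Assume (H2). Let $f\in H^1$ and $u=\mathcal Tf$. Then $\psi=f+\Delta u$ is a function with $\psi\in\beta(u)$ a.e., and
$$\|\nabla u\|_\infty+\|\psi\|_1\le C(1+\|f\|_{H^1}).$$
Under (P$_p$), we also have $\|u\|_{W^{2,p}}+\|\psi\|_p\le C(1+\|f\|_p)$.

The proof combines a barrier of the kind used for singular elliptic equations [6] with a boundary-layer version of the truncation argument of Brezis and Strauss [2]. We need three elementary facts.

- **(F1)** Let $U$ be bounded and open, and let $w\in C(\overline U)\cap H^2_{\rm loc}(U)$. If $w\le0$ on $\partial U$ and $\Delta w\ge0$ a.e. on $\{w>0\}$, then $w\le0$. To see this, test with $(w-\delta)_+$, $\delta>0$.
- **(F2)** If $w\in H^2(\Omega)$ and $w<0$ on $\Gamma$, then $\int_{\{w>0\}}\Delta w\le0$. To see this, test with $\min(1,nw_+)$ and let $n\to\infty$.
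- **(F3)** If $w\in H^2(\Omega)$, then $\Delta w=0$ a.e. on each level set of $w$.

*Proof of Proposition 4.*

**Case I: $\beta(0)\ne\emptyset$.** This case is classical. After subtracting a constant from $\beta$ and $f$, we may assume $0\in\beta(0)$. Solve the problem with the Yosida approximation $\beta_\lambda$, and test with $|\beta_\lambda(u_\lambda)|^{p-2}\beta_\lambda(u_\lambda)$. This gives $\|\beta_\lambda(u_\lambda)\|_p\le\|f\|_p$ for $2\le p\le6$. Elliptic regularity and the limit $\lambda\to0$ give all the claims, since $W^{2,6}\subset C^1(\overline\Omega)$.

**Case II: $\beta(0)=\emptyset$.** Now $0$ is an endpoint of the nondegenerate interval $\operatorname{dom}B$. By symmetry we may take it to be the left endpoint. Then $\beta(r)\to-\infty$ as $r\downarrow0$.

Fix $r_0$ in the interior of $\operatorname{dom}B$ with $\beta(r_0)\subset(-\infty,0)$. Using the left derivative of $B$, set
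$$b(r)=-B'_-(\min\{r,r_0\}),\qquad r>0.$$
Then $b$ is positive and nonincreasing, and
$$\xi\ge-b(r)\ \text{ for }\xi\in\beta(r),\qquad \int_0^{r_0}b=B(0)-B(r_0)<\infty .$$

For $0<\varepsilon<r_0$, Case I applied to $B(\cdot+\varepsilon)$ gives $v=v_\varepsilon\in W^{2,6}$ with
$$-\Delta v+\psi_\varepsilon=f,\qquad \psi_\varepsilon\in\beta(v),\qquad v|_\Gamma=\varepsilon .$$
All constants below are independent of $\varepsilon$. Let $\rho=N1\in C^1(\overline\Omega)$ and $\rho_*=\max\rho$. By Hopf's lemma, $\rho$ is comparable to $d$, and $|\nabla\rho|$ is bounded away from zero near $\Gamma$.

*Step 1: barriers.* For $K\ge1$ and $0\le r\le\rho_*$, let
$$\Phi(r)=K\Big(r+\int_0^r\int_s^{\rho_*}b(\tau)\,d\tau\,ds\Big).$$
Since $b$ is integrable on $(0,\rho_*)$, we have $r\le\Phi(r)\le CKr$. For $K$ large enough,
$$-\Delta\Phi(\rho)\ge K\big(1+b(\rho)|\nabla\rho|^2\big)\ge b(\rho),$$
because $|\nabla\rho|$ is bounded below near $\Gamma$ and $b(\rho)$ is bounded elsewhere.

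Put $\overline v=\varepsilon+N|f|+\Phi(\rho)$, so that $\overline v\ge\rho$. On $\{v>\overline v\}$,
$$\Delta(v-\overline v)\ge-b(v)+b(\rho)\ge0.$$
Thus $v\le\overline v$ by (F1).

Next put $\underline v=\varepsilon-N|f|$. On $\{v<\underline v\}$ we have $\psi_\varepsilon<0$, so $\Delta(\underline v-v)\ge0$. Thus $v\ge\underline v$. Together these give
$$|v-\varepsilon|\le Ld,\qquad L=C(1+\|f\|_6).\tag{7}$$

*Step 2: the gradient bound.* Extend $f$ to $H^1(\mathbb R^3)$. For $y\in\mathbb R^3$, let $q=N|f(\cdot+y)-f|$. Then $0\le q\le C|y|\,\|f\|_{H^1}$. On $U=\Omega\cap(\Omega-y)$, consider
$$w=v(\cdot+y)-v-L|y|-q .$$
If $x\in\partial U$, then $x$ or $x+y$ lies on $\Gamma$, so $w(x)\le0$ by (7). On $\{w>0\}$ we have $v(\cdot+y)>v$, so monotonicity gives
$$\Delta w\ge\psi_\varepsilon(\cdot+y)-\psi_\varepsilon\ge0.$$
By (F1), $w\le0$. Since $y$ is arbitrary,
$$\|\nabla v\|_\infty\le C(1+\|f\|_{H^1}).\tag{8}$$

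*Step 3: the positive part of $\psi_\varepsilon$.* For $k>0$ we claim that
$$\int(\psi_\varepsilon-k)_+\le\int(|f|-k)_+ .$$
The range of $\beta$ is an interval containing negative numbers. If it does not contain $k$, the left side vanishes. Otherwise $k\in\beta(s)$ for some $s>r_0$. Then:

- on $\{v<s\}$, we have $\psi_\varepsilon\le k$;
- on $\{v=s\}$, we have $\psi_\varepsilon=f$ by (F3);
- on $\{v>s\}$, we have $\psi_\varepsilon\ge k$, and $\int_{\{v>s\}}(\psi_\varepsilon-f)\le0$ by (F2).

This proves the claim. Multiplying it by $k^{p-2}$ and integrating in $k$ gives $\|\psi_\varepsilon^+\|_p\le\|f\|_p$ for $2\le p\le6$.

Also, $\int\psi_\varepsilon=\int f+\int_\Gamma\partial_\nu v$, where $\nu$ is the outer normal. With (8), this yields
$$\|\psi_\varepsilon\|_1\le C(1+\|f\|_{H^1}).\tag{9}$$

*Step 4: the negative part of $\psi_\varepsilon$.* For $0<\delta\le1$, the function $\zeta=1-(1-\rho/\delta)_+^2$ vanishes on $\Gamma$ and satisfies
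$$\min\{1,\rho/\delta\}\le\zeta\le1,\qquad -\Delta\zeta\le C_1\delta^{-2},$$
with $C_1=2+2\|\nabla\rho\|_\infty^2$.

For $k\ge k_0$, with $k_0$ large, choose $s=s_k\in(0,r_0)$ with $-k\in\beta(s)$, and put
$$\delta=\delta_k=(2C_1s_k/k)^{1/2}\le1.$$
Then $-s\Delta\zeta\le k/2$, and $\delta_k\to0$ as $k\to\infty$.

The set $\{\psi_\varepsilon<-k\}$ is contained in $\{v\le s\}$, which we split into three disjoint parts.

- On $U_1=\{v<s\zeta\}$ we have $\psi_\varepsilon\le-k$. Applying (F2) to $s\zeta-v$ gives $\int_{U_1}(-\psi_\varepsilon-k)\le\int_{U_1}(|f|-k/2)$.
- On $\{v=s\}$ we have $\psi_\varepsilon=f$.
- On $\{s\zeta\le v<s\}$ we have $\rho<\delta$ and $\psi_\varepsilon^-\le b(s\rho/\delta)$.

Consequently, for every measurable $A\subset\Omega$,
$$\int_A(\psi_\varepsilon^--k)_+\le\int_\Omega\Big(|f|-\frac k2\Big)_++\int_{A\cap\{\rho<\delta_k\}}b\Big(\frac{s_k\rho}{\delta_k}\Big).\tag{10}$$

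If $A$ is compact, the last term vanishes for all $k$ above some $k_A$. Multiplying by $k^4$ and integrating over $k>k_A$ bounds $\psi_\varepsilon^-$ in $L^6(A)$.

Under (P$_p$) we take $A=\Omega$. We have $k\le b(s_k)\le Cs_k^{-\alpha}$ and $\alpha<1/3$. The last term in (10) is therefore at most
$$Cs_k^{-\alpha}\delta_k\le Cs_k^{\frac12-\alpha}k^{-\frac12}\le Ck^{\frac12-\frac1{2\alpha}} .$$
This is integrable against $k^{p-2}\,dk$ on $(k_0,\infty)$, because $\alpha(2p-1)<1$. Together with Step 3, we obtain $\|\psi_\varepsilon\|_p\le C(1+\|f\|_p)$.

*Step 5: the limit.* Along a sequence $\varepsilon\to0$, we have $v_\varepsilon\to\tilde u$ uniformly, with $\tilde u\in V\cap W^{1,\infty}$, and $\psi_\varepsilon\rightharpoonup\psi$ in $L^6_{\rm loc}$. Maximal monotonicity gives $\psi\in\beta(\tilde u)$ a.e., and $-\Delta\tilde u+\psi=f$. Hence $\tilde u=\mathcal Tf=u$.

The bounds (8), (9) and the $L^p$ bound pass to the limit. Elliptic regularity gives the $W^{2,p}$ estimate. ∎

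## 4. Proof of Theorem 1

**(a)** Put $\omega=\sigma-\sigma_\infty$ and $g=\mu_\infty+\chi\sigma_\infty$. The first equation of (1), with its boundary condition, is equivalent to
$$\mu=\mu_\infty+N(S+\Delta\mu_\infty-\partial_tu).\tag{11}$$
The second equation then reads
$$N\partial_tu-\Delta u+\psi=g+R,\qquad R=\theta u+\chi\omega+N(S+\Delta\mu_\infty)\in V.\tag{12}$$

*Approximation.* Let $B_n(r)=\min_s\{B(s)+\frac n2(r-s)^2\}$, and define $E_n$ accordingly. Then $B_n'$ is Lipschitz and
$$-C(1+|r|)\le B_n(r)\uparrow B(r).$$
Let $\kappa_n=\kappa$ if $\kappa>0$, and $\kappa_n=1/n$ if $\kappa=0$.

Replace $\psi$ by $B_n'(u)$ and $\kappa$ by $\kappa_n$. Project (12), the nutrient equation and the initial data onto the first $j$ Dirichlet eigenfunctions of $-\Delta$. This gives a Carathéodory system of ordinary differential equations for $(u,\omega)$.

Testing its two equations with $\partial_tu$ and $\omega$ gives
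$$
\begin{aligned}
\frac d{dt}\big(E_n(u)-(g,u)\big)+\frac12\|\partial_tu\|_*^2&\le\frac12\|\nabla R\|^2-(\partial_tg,u)\le C\big(\|\nabla u\|^2+\|\nabla\omega\|^2+m\big),\\
\kappa_n\frac d{dt}\|\omega\|^2+D_0\|\nabla\omega\|^2&\le C\big(\|\nabla u\|^2+m\big).
\end{aligned}
$$
Here
$$m=1+\|\mu_\infty\|_{H^1}^2+\|\sigma_\infty\|_{H^1}^2+\|\partial_t\mu_\infty\|^2+\|\partial_t\sigma_\infty\|^2\in L^1(0,T),$$
and the constants are uniform in $j$, $n$ and $\kappa\in[0,1]$.

We also have $E_n(u)-(g,u)\ge\frac14\|\nabla u\|^2-C$. Add a large multiple of the second inequality to the first and apply Gronwall's lemma. This gives global Galerkin solutions with
$$\sup_t\big(\|\nabla u\|^2+\|B_n(u)\|_1+\kappa_n\|\omega\|^2\big)+\int_0^T\big(\|\partial_tu\|_*^2+\|\nabla\omega\|^2\big)\le C.\tag{13}$$
As $j\to\infty$, the initial energies converge to $E_n(u_0)\le E(u_0)$. So $C$ is independent of $n$ once $j$ is large. The nutrient equation also bounds $\kappa_n\partial_t\omega$ in $L^2V^*$.

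*Passage to the limit.* Let first $j\to\infty$ and then $n\to\infty$, along subsequences. In both limits, $u$ converges in $C([0,T];L^2)$ by the Aubin–Lions lemma, and $\omega$ converges weakly in $L^2V$. The coefficients $D(u)$ and $h(u)$ converge boundedly a.e., and $\omega$ enters the equations linearly. Hence $R$, the nutrient equation and the required initial conditions pass to the limit. If $\kappa=0$, then $\kappa_n\partial_t\sigma_n\to0$ in distributions.

After the first limit, $u_n(t)$ minimises $E_n-(f_n(t),\cdot)$, where $f_n=g+R_n-N\partial_tu_n$. In the second limit, $f_n\rightharpoonup f=g+R-N\partial_tu$ in $L^2H^1$. With $v=\mathcal Tf\in L^2V$ and $k\le n$,
$$\int_0^T\big[E_k(u_n)-(f_n,u_n)\big]\le\int_0^T\big[E(v)-(f_n,v)\big].$$
Let $n\to\infty$ and then $k\to\infty$. Lower semicontinuity, monotone convergence and uniqueness of the minimiser give $u(t)=\mathcal Tf(t)$ for a.e. $t$.

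Define $\mu$ by (11), and put $\psi=f+\Delta u$. By Proposition 4 and (13), this is a solution satisfying (2).

**(b)** This follows from (6) and Proposition 4.

**(c)** Fix a time at which the second equation of (1) holds and $\psi\in L^p$, where $p=1$ or $p=2$. Then $\Delta u\in L^1$.

Since $u\in V$ takes values in $\operatorname{dom}B$, the point $0$ lies in the closure of $\operatorname{dom}B$. In both cases of (c) it is therefore an endpoint, say the left one. Moreover, $u>0$ a.e., and $-B'_+$ is positive and nonincreasing near $0$.

For $r>0$, let $u_r=\min\{u,r\}$. Hardy's inequality and (BB) give
$$\int\frac{u_r^2}{d^2}\le C\|\nabla u_r\|^2\le Cr\|\Delta u\|_1 .$$
Thus $|\{u\ge r,\ d<\delta r\}|\le C'\delta^2r$ for $\delta>0$. On the other hand, $|\{d<\delta r\}|\ge c\delta r$ when $\delta r$ is small. Fixing $\delta$ small, we find $c',r_1>0$ such that
$$|\{u<r\}|\ge c'r\qquad(0<r\le r_1).$$
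For $r_1$ small, we have $|\psi|\ge|B'_+(u)|$ on $\{u<r_1\}$. The layer-cake formula now gives
$$\int_\Omega|\psi|^p\ge c'\int_0^{r_1}|B'_+(r)|^p\,dr .$$
For $p=1$, this forces $B(0+)<\infty$, and hence $B(0)<\infty$ by lower semicontinuity. For $p=2$ and $B(r)=-\sqrt r$, the right side is infinite. ∎

## 5. Estimates for the nutrient equation

From now on $D$ and $h$ are Lipschitz. For measurable coefficients $D_0\le a\le D_1$ and $0\le c\le\lambda_ch_\infty$, write
$$Az=-\operatorname{div}(a\nabla z)+cz.$$
For two phase fields $u_1,u_2$, put $a_i=D(u_i)$ and $c_i=\lambda_ch(u_i)$, and let $A_i$ be the corresponding operators.

The obstacle to uniqueness is the flux $(a_1-a_2)\nabla(\sigma_2-\eta u_2)$. Hölder's inequality bounds it by $\|u_1-u_2\|_{L^2V}$ in $L^1L^{3/2}$, but not in $L^2(Q)$. The next lemma shows that this suffices, given the gradient bound of Proposition 4.

**Lemma 5.** Let $\kappa>0$ and $a=D(v)$, where $v\in L^2V$ and $\int_0^T\|\nabla v\|_\infty^2\le M$. Let $\omega\in L^2V\cap H^1(0,T;V^*)$ solve
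$$\kappa\partial_t\omega+A\omega=G-\operatorname{div}F,\qquad F,G\in L^2(Q).$$
Then, for $q\in\{\frac32,2\}$ and $t\le T$,
$$\|\omega\|_{L^2_tL^q}\le C\big(\|\omega(0)\|+\|F\|_{L^1_tL^q}+\|G\|_{L^1_tL^q}\big),$$
where $C$ depends on $\kappa$ and $M$, but not on $t$.

*Proof.* Let $p\in\{3,2\}$ be the exponent conjugate to $q$. For bounded $g$, let $z\in L^2_tV\cap H^1(0,t;V^*)$ solve the backward problem
$$-\kappa\partial_sz+Az=g,\qquad z(t)=0.$$
Then
$$\int_0^t(\omega,g)=\kappa(\omega(0),z(0))+\int_0^t\big[(F,\nabla z)+(G,z)\big].$$
It therefore suffices to prove
$$\|\nabla z\|_{L^\infty_tL^p}\le C\|g\|_{L^2_tL^p}.\tag{14}$$

Extend $v$ by zero and mollify $a$ in space and time. This preserves the bounds on $a$ and on the $L^2(0,T)$ norm of $\ell(s)=\|\nabla a(s)\|_\infty$. The corresponding solutions converge weakly to $z$. So we may assume that $a$ is smooth. Parabolic $L^p$ theory [12, Ch. IV, Theorem 9.1] then gives $z\in L^p_tW^{2,p}$ and $\partial_sz\in L^p_tL^p$.

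Put
$$Y=|\nabla z|^{p-2}\nabla z,\qquad y=\|\nabla z\|_p,\qquad I=\int|\nabla z|^{p-2}|\nabla^2z|^2 .$$
We use a classical integration by parts; compare [11, §3.1] and [3]. The field $X=(\Delta z)Y-(\nabla^2z)Y$ satisfies
$$\operatorname{div}X=\Delta z\operatorname{div}Y-\nabla^2z:\nabla Y,\qquad \nabla^2z:\nabla Y\ge|\nabla z|^{p-2}|\nabla^2z|^2 .$$
The identity is immediate for smooth $z$, and its integrated form extends to $z\in C^2(\overline\Omega)$.

If $z\in C^2(\overline\Omega)$ vanishes on $\Gamma$, then $\nabla z=(\partial_\nu z)\nu$ and $\Delta z-\nu\cdot(\nabla^2z)\nu=H\partial_\nu z$ there, with $H=\operatorname{div}_\Gamma\nu$. Hence $X\cdot\nu=H|\nabla z|^p$, and
$$\int a\,\Delta z\operatorname{div}Y\ge D_0I-\int\nabla a\cdot X+\int_\Gamma aH|\nabla z|^p .$$
We have $\int|X|\le CI^{1/2}y^{p/2}$. The trace inequality $W^{1,1}(\Omega)\to L^1(\Gamma)$ gives
$$\int_\Gamma|\nabla z|^p\le C\big(y^p+I^{1/2}y^{p/2}\big).$$
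Therefore
$$\int a\,\Delta z\operatorname{div}Y\ge\frac{D_0}2I-C(1+\ell^2)y^p.\tag{15}$$
Functions in $C^2(\overline\Omega)$ vanishing on $\Gamma$ are dense in $W^{2,p}\cap V$, as one sees by flattening the boundary, reflecting oddly and mollifying. So (15) holds on that space.

Now multiply the equation for $z$ by $-\operatorname{div}Y$. Since $z$ vanishes on $\Gamma$ for all times, we obtain
$$
\begin{aligned}
-\frac\kappa p\frac d{ds}y^p+\int a\,\Delta z\operatorname{div}Y&=\int(cz-g-\nabla a\cdot\nabla z)\operatorname{div}Y\\
&\le CI^{1/2}\big((1+\ell^2)y^p+y^{p-2}\|g\|_p^2\big)^{1/2}.
\end{aligned}
$$
The chain rule used here follows by mollification in time. With (15), this gives
$$-\kappa\frac d{ds}y^p\le C(1+\ell^2)y^p+Cy^{p-2}\|g\|_p^2,\qquad y(t)=0 .$$
By Gronwall's lemma, $\sup y^p\le C(\sup y)^{p-2}\|g\|^2_{L^2_tL^p}$. This proves (14). ∎

For $\kappa=0$ we need bounds that are uniform in time, so we cannot use $\|\nabla a\|_\infty$. We use instead a Caccioppoli argument familiar from the thermistor problem.

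**Lemma 6.** There is $\gamma\in(0,\frac12)$, depending only on $\Omega,D_0,D_1$, with the following property. Let $w\in H^1$ solve $-\operatorname{div}(a\nabla w)=g\in L^2$, and let $v\in V$.

(i) If $|w|\le M$ on $\Gamma$, then $\|v\nabla w\|\le C(M+\|g\|)\|\nabla v\|$.

(ii) If $w\in V$, then $\|v\nabla w\|\le C\|g\|\,\|v\|^\gamma\|\nabla v\|^{1-\gamma}$.

*Proof.* By Fatou's lemma, we may assume $0\ne v\in C_c^\infty(\Omega)$. Suppose that $|w-k|\le m$ on $\operatorname{supp}v$, for constants $k$ and $m$. Testing with $v^2(w-k)$ gives
$$D_0\|v\nabla w\|^2\le2D_1m\|v\nabla w\|\,\|\nabla v\|+m\|g\|\,\|v\|_4^2,$$
and hence
$$\|v\nabla w\|^2\le C(m^2+m\|g\|)\|\nabla v\|^2.\tag{16}$$

In case (i), $\|w\|_\infty\le M+C\|g\|$ by [10, Theorem 8.16]. So (16) with $k=0$ gives the claim.

In case (ii), the global De Giorgi–Nash estimate [10, Theorem 8.29] gives $\|w\|_{C^{0,2\gamma}(\overline\Omega)}\le C\|g\|$ for some $\gamma$ as stated. Put $r=\|v\|/\|\nabla v\|$, which is at most the Poincaré constant. Choose smooth functions $\phi_j$ with supports of diameter at most $r$, such that
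$$\sum_j\phi_j^2=1,\qquad \sum_j|\nabla\phi_j|^2\le Cr^{-2}.$$
Apply (16) to each $v\phi_j$, with $m=Cr^{2\gamma}\|g\|$, and sum over $j$:
$$\|v\nabla w\|^2\le Cr^{2\gamma}\|g\|^2\big(\|\nabla v\|^2+r^{-2}\|v\|^2\big).$$
By the choice of $r$, this is (ii). ∎

**Lemma 7.** For $i=1,2$, let $u_i\in V$ and $s_i\in H^1$ have $H^1$ norms at most $M$. Let $\sigma_i\in s_i+V$ solve
$$-\operatorname{div}(a_i\nabla w_i)+c_i\sigma_i=0,\qquad w_i=\sigma_i-\eta u_i .$$
Then $\|\sigma_i\|_{H^1}\le C_M$. The differences $u=u_1-u_2$, $s=s_1-s_2$ and $w=w_1-w_2$ satisfy
$$\|w\|\le C_M\big(\|u\|^\gamma\|\nabla u\|^{1-\gamma}+\|s\|_{H^1}\big).$$

*Proof.* The first bound follows by testing with $\sigma_i-s_i$. The function $y=w-s\in V$ satisfies
$$A_1y=\operatorname{div}\big((a_1-a_2)\nabla w_2+a_1\nabla s\big)-c_1(s+\eta u)-(c_1-c_2)\sigma_2 .$$
Let $z=A_1^{-1}y\in V$. Then $\|\nabla z\|+\|\operatorname{div}(a_1\nabla z)\|\le C\|y\|$. Testing with $z$ gives
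$$\|y\|^2\le C\|\nabla w_2\|\,\|u\nabla z\|+C\big(\|s\|_{H^1}+(1+\|\sigma_2\|_4)\|u\|\big)\|\nabla z\| .$$
Apply Lemma 6(ii) to $\|u\nabla z\|$, and use Poincaré's inequality for the remaining term in $u$. ∎

## 6. Proof of Theorem 2

Take any two solutions, and let symbols without an index denote differences. Put $w_2=\sigma_2-\eta u_2$.

By (6) and Proposition 4, $\int_0^T\|\nabla u_i\|_\infty^2<\infty$. Also $\sigma_i\in L^\infty L^2$: for $\kappa>0$ this follows from the definition of a solution, and for $\kappa=0$ from Lemma 7.

**The phase field.** By (BB) and monotonicity, $\langle\psi,u\rangle\ge0$. Testing the difference of the equations (12) with $u$ therefore gives
$$\frac12\frac d{dt}\|u\|_*^2+\|\nabla u\|^2\le\theta\|u\|^2+\chi(\sigma,u)+(\mu_\infty+N\Delta\mu_\infty,u)+(S,Nu).$$
Here
$$S=\lambda_ph(u_1)\sigma+(\lambda_p\sigma_2-\lambda_a)\big(h(u_1)-h(u_2)\big).$$
The second summand contributes at most
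$$C(1+\|\sigma_2\|)\|u\|_4\|Nu\|_4\le C\|\nabla u\|\,\|u\|_*.$$
Put $Pu=\chi u+\lambda_ph(u_1)Nu$. Young's inequality gives
$$\frac d{dt}\|u\|_*^2+\|\nabla u\|^2\le C\|u\|_*^2+C\|\mu_\infty\|_{H^1}^2+2(\sigma,Pu).\tag{17}$$
Moreover,
$$\|Pu\|_3\le C\|u\|_*^{1/4}\|\nabla u\|^{3/4},\qquad \|Pu\|_*\le C\|u\|_*.\tag{18}$$

The derivation of (17) does not use the nutrient equation. Its constant depends on the two solutions only through $\|\sigma_2\|_{L^\infty L^2}$.

**The nutrient.** We claim that
$$
\begin{aligned}
\|\sigma\|_{L^2_tL^{3/2}}&\le C\big(\|u\|_{L^2_tV}+\mathfrak d\big),\\
\|\sigma\|_{L^2_tL^2}&\le C\big(\|u\|_{L^2_tV}+\|u\|_{L^2_tL^\infty}+\mathfrak d\big).
\end{aligned}\tag{19}
$$

For $\kappa=0$, both bounds follow from Lemma 7. For $\kappa>0$, we have $\kappa\partial_t\sigma+A_1\sigma=G-\operatorname{div}F$, where
$$F=\eta a_1\nabla u-(a_1-a_2)\nabla w_2,\qquad G=-(c_1-c_2)\sigma_2.\tag{20}$$
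With $m=1+\|\nabla w_2\|+\|\sigma_2\|\in L^2(0,T)$, Hölder's inequality and $V\subset L^6$ give
$$\|F\|_{3/2}+\|G\|_{3/2}\le Cm\|\nabla u\|,\qquad \|F\|+\|G\|\le Cm\big(\|\nabla u\|+\|u\|_\infty\big).$$
The function $\omega=\sigma-\sigma_\infty$ solves the same equation, with $F$ replaced by $F-a_1\nabla\sigma_\infty$ and $G$ by $G-c_1\sigma_\infty-\kappa\partial_t\sigma_\infty$. Lemma 5 now gives (19).

**Proof of (3).** Let
$$Z(t)=\sup_{s\le t}\|u(s)\|_*^2+\int_0^t\|\nabla u\|^2 .$$
By (17)–(19),
$$Z(t)\le C\big(\|u_0\|_*^2+\mathfrak d^2\big)+C\int_0^tZ+C\big(Z(t)^{1/2}+\mathfrak d\big)Z(t)^{3/8}\Big(\int_0^tZ\Big)^{1/8}.$$
Young's inequality and Gronwall's lemma give $Z(T)\le C(\|u_0\|_*^2+\mathfrak d^2)$. With (19), this proves (3).

For equal data we get $u=0$ and $\sigma=0$. Then $\mu=0$ by (11), and $\psi=0$ by (1). So the solution is unique and is the one constructed in Theorem 1. In particular, the constants above are controlled by the data.

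**Proof of (4).** Now (P$_6$) holds, so $u_i\in L^2W^{2,6}\cap L^\infty L^6$. The Gagliardo–Nirenberg inequality $\|v\|_\infty\le C\|v\|_{W^{2,6}}^{1/4}\|v\|_6^{3/4}$ shows that
$$\Lambda:=1+\|u_1\|_\infty^4+\|u_2\|_\infty^4\in L^2(0,T).$$
The second equation of (1) gives
$$\|\mu+\Delta u\|\le C\Lambda\|u\|+\chi\|\sigma\|.\tag{21}$$
Testing the first equation with $u$ gives
$$\frac12\frac d{dt}\|u\|^2=(\mu-\mu_\infty,\Delta u)-(\nabla\mu_\infty,\nabla u)+(S,u),$$
where $|(S,u)|\le C(\|\sigma\|+\|u\|_\infty)\|u\|$. For every $\delta>0$,
$$\|\nabla u\|+\|u\|_\infty\le\delta\|\Delta u\|+C_\delta\|u\|.\tag{22}$$
Combining these,
$$\frac d{dt}\|u\|^2+\|\Delta u\|^2\le C\Lambda^2\|u\|^2+C\|\sigma\|^2+C\|\mu_\infty\|_{H^1}^2 .$$
Integrate in time, insert the second bound in (19), and absorb terms using (22) with $\delta$ small. Gronwall's lemma gives the estimate for $u$ in (4). The estimates for $\sigma$ and $\mu$ follow from (19) and (21). ∎

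## 7. Proof of Theorem 3

All constants in this section are independent of $\kappa$.

The function $\bar u$ is continuous in $L^2$ and bounded in $V$, and $\sigma_\infty\in C([0,T];H^1)$. We may therefore define $\bar\sigma(t)$ for every $t\in[0,T]$ by its elliptic equation. Put $\bar w=\bar\sigma-\eta\bar u$.

By Lemma 7, $\bar w$ and $\bar\sigma$ are bounded in $H^1$ and continuous in $L^2$. The trace of $\bar w$ is that of $\sigma_\infty$, which is bounded. So Lemma 6(i) gives
$$\|v\nabla\bar w(t)\|\le C\|\nabla v\|\qquad\text{for }v\in V\text{ and a.e. }t.\tag{23}$$

**Step 1: $\bar w\in W^{1,1}(0,T;L^2)$.** Write $\delta_\tau v=v(\cdot+\tau)-v$. Apply (17), (18) and Lemma 7 to the quasi-static solution and its time translate. This gives
$$\frac d{dt}\|\delta_\tau\bar u\|_*^2+\frac12\|\nabla\delta_\tau\bar u\|^2\le C\big(\|\delta_\tau\bar u\|_*^2+\|\delta_\tau\mu_\infty\|_{H^1}^2+\|\delta_\tau\sigma_\infty\|_{H^1}^2\big).$$
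Multiply by $t$ and integrate over $(0,T-\tau)$. Since $\bar u\in H^1(0,T;V^*)$ and $\mu_\infty,\sigma_\infty\in H^1(0,T;H^1)$, we obtain
$$\int_0^{T-\tau}t\|\nabla\delta_\tau\bar u\|^2\,dt\le C\tau^2.$$
Hence $\sqrt t\,\partial_t\bar u\in L^2V$.

By Lemma 7, $\bar w$ is locally absolutely continuous on $(0,T]$ with values in $L^2$. Passing to the limit in difference quotients gives, for a.e. $t$,
$$
\begin{aligned}
\|\partial_t\bar w\|&\le C\|\partial_t\bar u\|^\gamma\|\nabla\partial_t\bar u\|^{1-\gamma}+C\|\partial_t\sigma_\infty\|_{H^1}\\
&\le C\,t^{-\frac12+\frac\gamma4}\Big[\|\partial_t\bar u\|_*^{\gamma/2}\big(\sqrt t\,\|\nabla\partial_t\bar u\|\big)^{1-\gamma/2}\Big]+C\|\partial_t\sigma_\infty\|_{H^1}.
\end{aligned}
$$
Both the power of $t$ and the bracket belong to $L^2(0,T)$. Thus $\partial_t\bar w\in L^1L^2$.

**Step 2: splitting the nutrient error.** Take the solution with $\kappa>0$ as the first solution, and the quasi-static one as the second. Put $u=u^\kappa-\bar u$ and $e=\sigma^\kappa-\bar\sigma$. With $F,G$ as in (20),
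$$\kappa\partial_t\sigma^\kappa+A_1e=\mathcal F:=G-\operatorname{div}F,\qquad \|\mathcal F\|_*\le C\|\nabla u\|.\tag{24}$$
The last bound follows from (23) and the $H^1$ bound on $\bar\sigma$.

Let $e_1\in L^2V\cap H^1(0,T;V^*)$ solve
$$\kappa\partial_te_1+A_1e_1=\mathcal F-\kappa\eta\,\partial_t\bar u,\qquad e_1(0)=0 .$$
Testing with $e_1$ gives
$$\|e_1\|_{L^2_tV}\le C\big(\|u\|_{L^2_tV}+\kappa\big).\tag{25}$$

The remainder $e_2=e-e_1$ belongs to $L^2V\cap C([0,T];L^2)$ and solves
$$\kappa\partial_te_2+A_1e_2=-\kappa\partial_t\bar w,\qquad e_2(0)=\sigma_0-\bar\sigma(0).$$
Its time derivative lies in $L^2V^*+L^1L^2$, so the usual energy identity holds. With $y=\|e_2\|$, it gives
$$\frac\kappa2(y^2)'+D_0\|\nabla e_2\|^2\le\kappa\|\partial_t\bar w\|\,y .$$
Divide by $\sqrt{y^2+\varepsilon}$, integrate, and let $\varepsilon\to0$. By Step 1,
$$\kappa\sup_ty+\int_{\{y>0\}}\frac{\|\nabla e_2\|^2}{y}\,dt\le C\kappa .$$
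Since $y\le C\|\nabla e_2\|$ and $y\le C$, we conclude that
$$\|e_2\|_{L^1V}\le C\kappa,\qquad \|e_2\|_{L^2V}^2\le C\kappa.\tag{26}$$

**Step 3: the upper bounds.** Inequality (17) applies with $\sigma=e$, with no boundary-data term, and with a constant independent of $\kappa$. By (18),
$$|(e,Pu)|\le C\big(\|\nabla e_1\|+\|\nabla e_2\|\big)\|u\|_*.$$
Define $Z$ as in Section 6. Then (25) and (26) give
$$Z(t)\le C\int_0^tZ+C\big(Z(t)^{1/2}+\kappa\big)\Big(\int_0^tZ\Big)^{1/2}+C\kappa Z(t)^{1/2}.$$
Young's inequality and Gronwall's lemma yield $Z(T)\le C\kappa^2$. Together with (25) and (26), this proves (5).

**Step 4: optimality.** By (24) and (5),
$$\|\sigma^\kappa(t)-\sigma_0\|_*\le\frac C\kappa\int_0^t\big(\|\nabla e\|+\|\nabla u\|\big)\le C\sqrt{t/\kappa}.$$
Suppose $\sigma_0\ne\bar\sigma(0)$. Since $\bar\sigma$ is continuous, there is $c>0$ such that, for all small $\kappa$,
$$\|e(t)\|_*\ge\tfrac12\|\sigma_0-\bar\sigma(0)\|_*\qquad(0\le t\le c\kappa).$$
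Hence $\|e\|_{L^1V}\ge c'\kappa$ and $\|e\|_{L^2V}\ge c'\sqrt\kappa$ for some $c'>0$.

For the phase field, take any admissible potential equal to $\frac12(\varphi+1)^2$ near $\varphi=-1$. Let
$$D=\chi=1,\qquad \eta=\lambda_p=\lambda_a=\lambda_c=0,\qquad u_0=\mu_\infty=\sigma_\infty=0.$$
Let $\sigma_0$ be a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $\lambda$. Then $\bar u=\bar\sigma=0$. For small $\kappa$, direct substitution and uniqueness give
$$\sigma^\kappa=\exp(-\lambda t/\kappa)\,\sigma_0,\qquad u^\kappa=\kappa\,\frac{\exp(-\lambda(\lambda+1)t)-\exp(-\lambda t/\kappa)}{1-\kappa(\lambda+1)}\,\sigma_0 .$$
So the error in $u$ is of exact order $\kappa$, both in $L^\infty V^*$ and in $L^2V$. ∎
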